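\documentclass[twoside]{article}
\usepackage{fullpage}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=blue}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nnz}{\mathrm{nnz}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\mmc}{\mathrm{mmc}}
\newcommand{\topn}[2]{\|#1\|_{(#2)}}

\newtheorem{mydef}{Definition}[section]
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{pro}[mydef]{Proposition}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem{thm}{Theorem}

\title{Symmetric Norm Regression via Universal\\ and Nearly Optimal Coresets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear regression on $n$ observations in $d$ dimensions when the residuals are measured in an arbitrary symmetric norm $\ell$. \citet{Song19} gave an input sparsity time algorithm with approximation ratio $\sqrt d\cdot\mmc(\ell)\cdot\mathrm{polylog}(n)$, where $\mmc(\ell)$ is the maximum modulus of concentration, and asked for a $(1+\eps)$-approximation. We obtain one through a coreset that is computed in nearly input sparsity time and has $\tilde O(d\cdot\mmc(\ell)^2/\eps^2)$ rows, and often far fewer. More precisely, its size is $\tilde O(\Gamma_\ell(\tilde O(d/\eps^2)))$ for an explicit function $\Gamma_\ell$ that depends only on the norms of $0/1$-vectors. For \emph{every} symmetric norm and constant $\eps$ we prove a lower bound that matches up to logarithmic factors in the size and in $d$. The algorithm never evaluates the norm, and one coreset serves all norms whose bound fits within the given budget.
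\end{abstract}

\section{INTRODUCTION}
Linear regression is one of the basic tools of statistics, and the norm in which the residuals are measured determines how the fit reacts to extreme observations. Besides the $\ell_p$ norms, common choices include Orlicz norms, which cover a homogeneous version of Huber's loss \citep{Andoni18}, and the sum of the $t$ largest absolute residuals, which corresponds to the conditional value at risk \citep{Rockafellar00}. Lorentz norms and other rank-weighted sums lie between the average and the worst case. All these norms are \emph{symmetric}: they are invariant under permutations and sign changes of the coordinates. Given $X\in\R^{n\times d}$, $Y\in\R^n$ and such a norm $\ell$, the task is to solve
\[ \min_{\beta\in\R^d}\ \ell(X\beta-Y). \]

The problem is convex, but each iteration of a standard solver reads all the data. For $n\gg d$ one would rather replace the data by a small weighted subset, called a \emph{coreset}, in time nearly proportional to the number $\nnz(X)$ of non-zero entries, and then run the solver on that subset. This is well understood for $\ell_p$ and Orlicz norms. Those norms are defined through a sum over the observations, so that importance sampling applies. A general symmetric norm has no such form, because the contribution of a residual depends on its rank among the others.

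\citet{Song19} initiated the study of the general case. Their algorithm runs in time $\tilde O(\nnz(X)+\poly(d))$ and has approximation ratio $\sqrt d\cdot\mmc(\ell)\cdot\mathrm{polylog}(n)$. The parameter $\mmc(\ell)\ge1$ is defined in Section~\ref{sec:prelim}. They left open whether a $(1+\eps)$-approximation is possible. In this paper we give such an approximation, and we determine, norm by norm, how many rows a coreset needs.

\subsection{Related Work}
For $\ell_p$ norms, $\tilde O(d^{\max\{1,p/2\}})$ rows suffice at constant accuracy \citep{BLM89,Talagrand90}, and they can be found quickly by Lewis weight sampling \citep{CohenPeng15}. \citet{LWW21} showed that this dependence on $d$ is needed by any data structure, and that row sampling for $\ell_1$ needs $\tilde\Omega(d/\eps^2)$ rows. Recent work removes the logarithm from the upper bound for $\ell_1$ \citep{RR26} and gives nearly optimal lower bounds for general embeddings when $p<2$ \citep{Li26}. Sampling by $\ell_p$ sensitivities was analyzed by \citet{WY23} and \citet{MO24}. Orlicz norms were treated by \citet{Andoni18}, \citet{Song19} and \citet{MMWY22}. Broad classes of sums of norms and of generalized linear models were sparsified by \citet{JLLS23,JLLS24}. All these sampling results rely on an additive form of the loss.

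For general symmetric norms, \citet{BBCKY17} introduced $\mmc(\ell)$ and showed that its square governs the space needed to estimate the norm of one vector in a stream. The reduction of symmetric norms to top-$k$ norms is classical \citep{Bhatia97} and is a standard tool in approximation algorithms \citep{CS19}. Coresets that work for all rank weights at once were given for ordered clustering in fixed dimension by \citet{BJKW19}. We are not aware of an earlier $(1+\eps)$-coreset for regression under general symmetric norms.

Also related is the treatment of $p$-generalized probit regression by \citet{MOP22}, whose loss is not an $\ell_p$ norm either. They sample by leverage scores plus a uniform term, and they round the weights to powers of two, so that only a few unweighted classes need to be analyzed. On the few important points they replace the loss by a one-sided surrogate, and they charge the resulting additive error to a lower bound on the loss. Like them, we use leverage scores to separate heavy from light rows, and our weight classes and one-sided losses resemble theirs.

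Several ingredients are borrowed. Repeated halving after splitting heavy rows goes back to \citet{Talagrand90}; see also \citet{WY23}, and \citet{CWW19} for a recursion over weight classes. Our splitting uses the iteration of \citet{CohenPeng15} with a uniform floor, similar to the regularized Lewis weights of \citet{Brand21}. Our covering bound extends the $\ell_p$ argument of \citet{BLM89}. Our lower bound uses nearly orthogonal rows, as in \citet{LWW21}.

\subsection{Our Contribution}
The size of a coreset turns out to be decided by a single comparison: how large a short and high block of residuals is in norm, relative to a long and flat block. We capture this in a function $\Gamma_\ell$ (Definition~\ref{def:gamma}) and prove the following.
\begin{itemize}
\item We construct $\eps$-coresets of size $\tilde O(\Gamma_\ell(\tilde O(d/\eps^2)))$ in nearly input sparsity time. The construction depends only on the data and on a size budget, and its output is valid for all admissible norms simultaneously (Theorem~\ref{thm:main}).
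\item We obtain a $(1+\eps)$-approximation for symmetric norm regression by solving a problem with $\tilde O(d\cdot\mmc(\ell)^2/\eps^2)$ rows (Corollary~\ref{cor:reg}). This answers the question of \citet{Song19} for all norms with $\mmc(\ell)\le\poly(d\log n)$. We also cover many norms whose $\mmc$ is polynomial in $n$.
\item We prove for every symmetric norm that $\tilde\Omega(\min\{n,\Gamma_\ell(\tilde\Omega(d))\})$ rows are necessary (Theorem~\ref{thm:lower}). This characterizes the norms that have coresets of size polynomial in $d$, $\log n$ and $1/\eps$ (Corollary~\ref{cor:poly}).
\item We show that the dependence on $\eps$ is tight for the Lorentz norms $\ell_{p,1}$ with $p>2$ (Proposition~\ref{pro:lorentz}).
\end{itemize}
For some norms, such as $\ell_\infty$, our upper bound is no better than $n$. The lower bound shows that no coreset can help in those cases. It does not exclude fast regression algorithms of a different kind.

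\section{TECHNICAL OVERVIEW}
This section states all lemmas and derives the main result from them. The lemmas are proved in the appendix.

\subsection{Preliminaries}\label{sec:prelim}
Let $n\ge2$ and $L=\lceil\log_2n\rceil+1$. The notation $\tilde O,\tilde\Omega$ hides powers of $L$, and $\omega$ is the exponent of matrix multiplication. The letter $C$ denotes absolute constants that may change from line to line. The rows of $X$ are $x_1,\dots,x_n$. We write $r_+=\max\{r,0\}$, and $\topn yk$ for the sum of the $k$ largest absolute entries of $y$. Vectors with fewer than $n$ entries are padded with zeros.

The \emph{fundamental function} of a symmetric norm $\ell$ on $\R^n$ is
\[ \varphi(k)=\ell(\underbrace{1,\dots,1}_{k},0,\dots,0),\qquad k\in[n]. \]
We always normalize $\ell$ so that $\varphi(1)=1$. We will also need the auxiliary norm
\[ \|y\|_\varphi=\max_{k\in[n]}\frac{\varphi(k)}{k}\topn yk . \]
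The parameter $\mmc(\ell)$ is the largest ratio, over $m\in[n]$, between the maximum and the median of $\ell$ on the Euclidean unit sphere of $\R^m$.

A \emph{weight vector} is a vector $w$ of non-negative integers with $\sum_{i=1}^nw_i=n$. For $y\in\R^n$, let $y^w\in\R^n$ contain $w_i$ copies of $y_i$ for each $i$. The order of the entries is irrelevant for a symmetric norm.

\subsection{Coresets for Symmetric Norm Regression}
We append $Y$ to $X$ as an additional column, so it suffices to preserve the norms of all vectors $X\beta$.

\begin{mydef}
A weight vector $w$ is an $\eps$-coreset for $X$ and $\ell$ if for all $\beta\in\R^d$
\[ |\ell((X\beta)^w)-\ell(X\beta)|\le\eps\cdot\ell(X\beta). \]
Its size is the number of non-zero weights.
\end{mydef}

\begin{mydef}\label{def:gamma}
For $D\ge1$, a pair of integers $1\le k\le m\le n$ is called $D$-admissible if $\varphi(m)^2\le D\varphi(k)^2$. We set
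\[ \Gamma_\ell(D)=\max_{(k,m)\ D\text{-admissible}}\ D\cdot\frac mk\cdot\frac{\varphi(k)^2}{\varphi(m)^2}. \]
\end{mydef}

The function $\Gamma_\ell$ is non-decreasing, and the pairs with $k=m$ show that $\Gamma_\ell(D)\ge D$. For intuition, a block of $k$ residuals is visible next to a block of $m$ residuals once it is higher by a factor of $H=\varphi(m)/\varphi(k)$. In a random $D$-dimensional subspace, about $D/H^2$ chosen rows can be raised by this factor at once, provided that $H^2\le D$. If these rows make up a $k/m$ fraction of all distinct rows, then there are $D(m/k)/H^2$ distinct rows, and most of them must be kept. Our main result says that this is essentially the only obstacle.

\begin{thm}\label{thm:main}
There is an absolute constant $C_0$ such that the following holds. Let $\eps\in(0,1)$, $D=C_0dL^{11}/\eps^2$ and $N\ge D$. Given $X\in\R^{n\times d}$ and $N$, with probability at least $1-1/n$, Algorithm~\ref{alg:main} runs in time $\tilde O(\nnz(X)+n+d^\omega)$ and returns a weight vector of size at most $NL$ that is an $\eps$-coreset for $X$ and for every symmetric norm $\ell$ with $\Gamma_\ell(D)\le N$.
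\end{thm}

To solve the reduced problem we need access to $\ell$. A \emph{compressed evaluation} returns $\ell(y)$ when $y$ is given as a list of values with multiplicities. For top-$t$ norms, for example, this amounts to sorting the list.

\begin{cor}\label{cor:reg}
Let $\eps\in(0,1)$ and $N\ge\Gamma_\ell(CdL^{11}/\eps^2)$. With probability at least $1-1/n$ we can compute $\tilde\beta$ with
\[ \ell(X\tilde\beta-Y)\le(1+\eps)\min_{\beta\in\R^d}\ell(X\beta-Y) \]
in time $\tilde O(\nnz(X)+n)+\poly(N)$, plus $\poly(d,\log(n/\eps))$ compressed evaluations on lists of length at most $NL$. The choice $N=O(d\cdot\mmc(\ell)^2L^{12}/\eps^2)$ is always sufficient.
\end{cor}

\paragraph*{High Level Description of the Algorithm}
All non-zero weights are powers of two, and the rows of equal weight form a \emph{class}. Initially every weight is one. We process the classes in order of increasing weight. As long as the current class has more than $N$ rows, we perform a \emph{halving step}:
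\begin{enumerate}
\item We compute importance scores within the class and declare at most a quarter of its rows heavy.
\item We group the other rows, which we call light, into pairs. At most one is left over.
\item From each pair we keep one row at random and double its weight. The other row is discarded.
\end{enumerate}
The analysis has four parts. We reduce the norm to sums of one-sided losses, bound the leverage scores within a class, deduce covering numbers, and finally bound the error of one step.

\paragraph*{Properties of the Loss Function}
Although $\ell$ is not a sum over the rows, each top-$k$ norm is such a sum once a threshold is fixed. An additive error of order $k/\varphi(k)$ in the top-$k$ norm can be charged to the loss.

\begin{lem}\label{lem:prop}
Let $\ell$ be a symmetric norm and $y,y'\in\R^n$.
\begin{enumerate}
\item[(a)] Both $\varphi(k)$ and $k/\varphi(k)$ are non-decreasing in $k$, and $\|y\|_\varphi\le\ell(y)$.
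\item[(b)] For $\tau\ge0$ we have $\topn yk\le k\tau+\sum_i(|y_i|-\tau)_+$, with equality if $\tau$ is the $k$th largest absolute entry of $y$.
\item[(c)] If $\gamma\ge0$ and $\topn{y'}k\le\topn yk+\gamma k/\varphi(k)$ for all $k\in[n]$, then $\ell(y')\le\ell(y)+\gamma L$.
\end{enumerate}
\end{lem}

\paragraph*{Bounding the Leverage Scores}
Replacing a row $x_i$ by $c_i$ copies of $x_i/c_i$ does not increase any top-$k$ norm. One splitting rule can therefore be used for all symmetric norms. We choose it so that the $\ell_2$ leverage scores become nearly uniform.

\begin{lem}\label{lem:flat}
Let $I\subseteq[n]$ with $\nu=|I|\ge d$. In time $\tilde O(\nnz(X)+n+d^\omega)$ and with probability at least $1-n^{-4}$, we can compute integers $c_i\ge1$, $i\in I$, with the following properties.
\begin{enumerate}
\item[(a)] At most $\nu/4$ of them exceed one, and $\sum_{i\in I}c_i\le2\nu$.
\item[(b)] All leverage scores of the matrix $\tilde X$ that has $c_i$ copies of $x_i/c_i$ for each $i\in I$ are at most $\alpha:=2^{16}d/\nu$.
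\end{enumerate}
\end{lem}

The light rows are those with $c_i=1$. They appear unchanged in $\tilde X$, which is needed only in the analysis.

\paragraph*{Bounding the Covering Numbers}
Consider a class of $\nu$ rows of weight $a$, and note that $a\nu\le n$. Let $V$ be the column space of its matrix $\tilde X$. We define
\begin{align*}
K&=\{z\in V:\ \topn zm\le m/\varphi(am)\text{ for all }m\in[\nu]\},\qquad \Delta=\max_{z\in K}\|z\|_\infty,\\
q(\delta)&=\max_{m\in[\nu]}\ m\cdot\min\{\delta,\,1/\varphi(am)\}^2 .
\end{align*}
The set $K$ is convex and symmetric, $\Delta\le1$, and $q(\delta)/\delta^2$ is non-increasing in $\delta$.

\begin{lem}\label{lem:cover}
Let $w$ be the current weight vector and let $\tilde X$ be as in Lemma~\ref{lem:flat}.
\begin{enumerate}
\item[(a)] If $\|(X\beta)^w\|_\varphi\le1$, then $\tilde X\beta\in K$.
\item[(b)] If $0<\delta\le\Delta$, then $\alpha q(\delta)/\delta^2\ge1/(2L)$.
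\item[(c)] If $\delta\ge1/(16n^2)$, then $K$ has a $\delta$-net in the $\ell_\infty$ norm with at most $\exp(CL^3\alpha q(\delta)/\delta^2)$ elements.
\end{enumerate}
\end{lem}

\paragraph*{Bounding the Error of One Step}
The function $\Gamma_\ell$ enters when we bound $q$. For a top-$k$ norm, the maximum that defines $q$ splits into three ranges of $m$. The range $am\le k$ is harmless because $k/\varphi(k)$ is monotone. Admissible pairs $(k,am)$ are controlled by the definition of $\Gamma_\ell$. For the other pairs, the flat part of the vector is too low to produce a visible entry in a light row.

\begin{lem}\label{lem:step}
There is an absolute constant $C_2$ such that the following holds. Let $\eta\in(0,1)$ and $D\ge C_2dL^5/\eta^2$, and fix a symmetric norm $\ell$. Suppose that a halving step is applied to a class of $\nu>\Gamma_\ell(D)$ rows, that Lemma~\ref{lem:flat} succeeds, and that the step changes $w$ into $w'$. Then with probability at least $1-n^{-5}$, for all $\beta\in\R^d$ and $k\in[n]$,
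\begin{equation}\label{eq:step}
\left|\topn{(X\beta)^{w'}}k-\topn{(X\beta)^{w}}k\right|\le\eta\,\frac{k}{\varphi(k)}\,\|(X\beta)^w\|_\varphi .
\end{equation}
\end{lem}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}[Proof of Theorem \ref{thm:main}]
If $n\le N$, the algorithm returns all rows with weight one, so assume $n>N$. A halving step preserves the total weight $n$ and leaves at most $\nu/4+1\le\nu/2$ rows in the current class. There are at most $L$ classes, so there are at most $L^2$ steps, and the output has size at most $NL$. The running time follows from Lemma~\ref{lem:flat}.

Set $\eta=\eps/(32L^3)$ and $C_0=2^{10}C_2$, so that $D=C_2dL^5/\eta^2$. To treat all norms at once, we group them by their \emph{profile} $(\lfloor\log_2\varphi(2^j)\rfloor)_{0\le j\le\log_2n}$. The profile starts at zero, and by Lemma~\ref{lem:prop}(a) each of its increments is zero or one. Hence there are at most $n$ profiles. Moreover, two fundamental functions with the same profile agree within a factor of $4$ on all of $[n]$.

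For each profile that occurs among the norms with $\Gamma_\ell(D)\le N$, fix one such norm. We apply Lemma~\ref{lem:step} to each of these representatives in each step, conditioning on the previous steps. Together with the failure probability of Lemma~\ref{lem:flat}, the total failure probability is at most $2L^2n^{-4}\le1/n$. If nothing fails, then \eqref{eq:step} holds with $16\eta$ in place of $\eta$ for every norm with $\Gamma_\ell(D)\le N$.

Fix such a norm and any $\beta$. By Lemma~\ref{lem:prop}(a) and (c), each step satisfies
\[ |\ell((X\beta)^{w'})-\ell((X\beta)^w)|\le16\eta L\cdot\ell((X\beta)^w)=\frac{\eps}{2L^2}\,\ell((X\beta)^w). \]
After at most $L^2$ steps the accumulated factor lies in $[1-\eps/2,\,e^{\eps/2}]\subseteq[1-\eps,1+\eps]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reg}]
Apply Theorem~\ref{thm:main} to the matrix $(X,Y)$ with accuracy $\eps/8$. A $(1+\eps/8)$-approximate minimizer of the convex function $f(\beta)=\ell((X\beta-Y)^w)$ is then a $(1+\eps)$-approximate solution of the original problem.

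To minimize $f$, note that $\|y\|_2/\sqrt n\le\ell(y)\le\sqrt n\|y\|_2$. Let $\beta_0$ minimize $\|(X\beta-Y)^w\|_2$, and let $R$ be the minimum. We are done if $R=0$. Otherwise factor out the kernel and choose coordinates in which $\|(X\beta)^w\|_2=\|\beta\|_2$. Then $f$ is $\sqrt n$-Lipschitz, its minimum is at least $R/\sqrt n$, and its minimizers lie within distance $nR$ of $\beta_0$. The ellipsoid method with an evaluation oracle \citep{GLS88} thus needs $\poly(d,\log(n/\eps))$ evaluations and operations, besides the time for forming the residuals on the coreset.

For the last claim let $k\le m$. The maximum of $\ell$ on the unit sphere of $\R^m$ is at least $\varphi(k)/\sqrt k$. Its median is at most $C\varphi(m)\sqrt{L/m}$, because a random unit vector has all absolute entries below $C\sqrt{L/m}$ with probability more than $1/2$. Consequently $\Gamma_\ell(D)\le CLD\cdot\mmc(\ell)^2$.
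\end{proof}

\section{EVALUATION OF THE SIZE BOUND}
We assess Theorem~\ref{thm:main} analytically by answering three questions:
\begin{itemize}
\item[\textbf{(Q1)}] What does the bound give for common norms?
\item[\textbf{(Q2)}] Can a summary that is tailored to one norm be smaller?
\item[\textbf{(Q3)}] Is the dependence on $\eps$ necessary?
\end{itemize}
The proofs for (Q2) and (Q3) are in Appendix~\ref{app:lower}.

\textbf{(Q1)} Suppose that for some $p\ge2$ and $M\ge1$,
\begin{equation}\label{eq:growth}
\frac{\varphi(m)}{\varphi(k)}\ge\frac1M\left(\frac mk\right)^{1/p}\qquad\text{for all }k\le m\le n .
\end{equation}
With $H=\varphi(m)/\varphi(k)$, an admissible pair has value at most $DM^pH^{p-2}$ and satisfies $H\le\sqrt D$. Hence $\Gamma_\ell(D)\le M^pD^{p/2}$. Table~\ref{tab:norms} lists some consequences. For Lorentz norms with $p>2$, the parameter $\mmc(\ell)$ is polynomial in $n$, whereas our coreset size depends on $n$ only logarithmically. A single coreset of size $\tilde O(d/\eps^2)$ serves all norms with $\mmc(\ell)\le L^c$, for any fixed $c$.

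\begin{table}[ht]
\centering
\caption{Coreset sizes from Theorem~\ref{thm:main}, up to powers of $L$. The exponent $p$ is fixed.}\label{tab:norms}
\begin{tabular}{|l|l|l|}
\hline
\textbf{norm}&$\varphi(k)$&\textbf{size}\\ \hline
$\ell_p$ and Lorentz norms $\ell_{p,r}$&$\Theta(k^{1/p})$&$(d/\eps^2)^{\max\{1,p/2\}}$\\ \hline
Orlicz, $G(\lambda r)\le C\lambda^pG(r)$ for $\lambda\ge1$&$1/G^{-1}(1/k)$&$(d/\eps^2)^{\max\{1,p/2\}}$\\ \hline
top-$t$ norm&$\min\{k,t\}$&$dn/(t\eps^2)$\\ \hline
$t$-support norm&$\max\{\sqrt k,k/\sqrt t\}$&$d/\eps^2$\\ \hline
any symmetric norm&&$d\cdot\mmc(\ell)^2/\eps^2$\\ \hline
\end{tabular}
\end{table}

\textbf{(Q2)} An \emph{$\eps$-summary} is a possibly randomized data structure for $X$ that, with probability at least $2/3$, returns a value in $(1\pm\eps)\ell(X\beta)$ for all $\beta$. It may depend on $\ell$ in any way.

\begin{thm}\label{thm:lower}
Let $\ell$ be any symmetric norm on $\R^n$ and let $10^3L^2\le d\le n$. Set $\Gamma=\min\{n,\Gamma_\ell(d/(10^3L^2))\}$. Then $\frac13$-summaries need $\Omega(\Gamma)$ bits in the worst case. Moreover, there is $X\in\R^{n\times d}$ for which every $\frac13$-coreset has size $\Omega(\Gamma/L)$.
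\end{thm}

For constant $\eps$, Theorems~\ref{thm:main} and~\ref{thm:lower} thus differ only by powers of $L$ in the size and in the argument of $\Gamma_\ell$. For the first four rows of Table~\ref{tab:norms}, taking $G$ of exact growth $p$ in the second, the change in the argument costs only a further power of $L$. In general we obtain the following characterization.

\begin{cor}\label{cor:poly}
Let a symmetric norm on $\R^n$ be given for each $n\ge2$. These norms admit $\eps$-coresets of size $(dL/\eps)^{O(1)}$ for all $X$ and $\eps$ if and only if they satisfy \eqref{eq:growth} with a constant $p$ and with $M=L^{O(1)}$.
\end{cor}

\textbf{(Q3)} The bound $\tilde O(d/\eps^2)$ is tight for $\ell_1$ \citep{LWW21}. For $\ell_p$ with $p>2$ our bound has the factor $\eps^{-p}$, which is worse than the factor $\eps^{-2}$ that Lewis weights achieve for this particular norm. However, no bound in terms of $\varphi$ can do better than ours here. The Lorentz norm
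\[ \ell_{p,1}(y)=\sum_{i=1}^n\left(i^{1/p}-(i-1)^{1/p}\right)y_i^* , \]
where $y^*$ is the non-increasing rearrangement of $|y|$, has the same fundamental function as $\ell_p$.

\begin{pro}\label{pro:lorentz}
Fix $p>2$, and let $\eps\le1/3$ and $d\ge C_pL$. Set $\Gamma=\min\{n,(d/(\eps^2L))^{p/2}\}$. For the norm $\ell_{p,1}$, $\eps$-summaries need $\Omega_p(\Gamma)$ bits and $\eps$-coresets need $\Omega_p(\Gamma/L)$ rows in the worst case.
\end{pro}

\section{CONCLUSION}
We reduce regression under any symmetric norm to a weighted subproblem whose size is determined by the fundamental function of the norm. The reduction takes nearly input sparsity time and does not depend on the norm. For constant accuracy its size is optimal for each norm, up to logarithmic factors in the size and in the dimension. We have not optimized those factors. Two questions remain. One is the optimal dependence on $\eps$ for an individual norm, which depends on more than $\varphi$. The other is whether $(1+\eps)$-approximate regression in input sparsity time is possible for norms such as $\ell_\infty$, where coresets provably fail.

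\appendix

\section{PROPERTIES OF SYMMETRIC NORMS}
We use Ky Fan's dominance theorem \citep[Chapter~IV]{Bhatia97}: if $\topn{y'}k\le\topn yk$ for all $k\in[n]$, then $\ell(y')\le\ell(y)$ for every symmetric norm $\ell$. Let $\mathbf 1_k$ be the vector whose first $k$ entries are one and whose other entries are zero.

\begin{proof}[Proof of Lemma \ref{lem:prop}]
(a) Let $k\le m$. In the above sense, $\mathbf 1_k$ is dominated by $\mathbf 1_m$, and $\frac km\mathbf 1_m$ is dominated by $\mathbf 1_k$. This gives both monotonicity claims. The vector $\frac1k\topn yk\mathbf 1_k$ is dominated by $y$, so $\|y\|_\varphi\le\ell(y)$.

(b) Sum the inequality $|y_i|\le\tau+(|y_i|-\tau)_+$ over the $k$ largest entries. For the stated $\tau$ these inequalities are tight, and all other terms $(|y_i|-\tau)_+$ vanish.

(c) Let $y^*$ be the non-increasing rearrangement of $|y|$, and let $z_i=1/\varphi(i)$. Since $z$ is non-increasing,
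\[ \topn{y^*+\gamma z}k=\topn yk+\gamma\sum_{i\le k}\frac1{\varphi(i)}\ge\topn yk+\frac{\gamma k}{\varphi(k)}\ge\topn{y'}k . \]
Hence $\ell(y')\le\ell(y)+\gamma\ell(z)$. The part of $z$ with indices in $[2^j,2^{j+1})$ has at most $2^j$ entries, each at most $1/\varphi(2^j)$, so its norm is at most one. There are at most $L$ such parts, so $\ell(z)\le L$.
\end{proof}

\section{LEVERAGE SCORES AND COVERING NUMBERS}
We use two known results.
\begin{itemize}
\item All leverage scores of a matrix $X\in\R^{n\times d}$ can be approximated within a factor of $2$ in time $\tilde O(\nnz(X)+n+d^\omega)$, with failure probability $n^{-c}$ for any fixed $c$ \citep{CLMMPS15}.
\item The dual Sudakov inequality \citep[(3.15)]{LT91} states that the Euclidean ball of radius $R$ in a space $V$ can be covered by $\exp(CR^2(\E\|G\|)^2/\delta^2)$ balls of radius $\delta$ in any norm $\|\cdot\|$. Here $G$ is a standard Gaussian vector in $V$.
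\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:flat}]
Let $\theta=d/\nu\le1$. For $\lambda\in\R^I_{>0}$ define
\[ A(\lambda)=\sum_{i\in I}\frac{x_i^Tx_i}{\lambda_i},\qquad T(\lambda)_i=\max\left\{\theta,\ \big(x_iA(\lambda)^\dagger x_i^T\big)^{1/2}\right\}. \]
The numbers $x_iA(\lambda)^\dagger x_i^T/\lambda_i$ are the leverage scores of the rows $x_i/\sqrt{\lambda_i}$, so their sum is at most $d$.

Let $\mathrm{dist}(\lambda,\lambda')=\max_i|\log_2(\lambda_i/\lambda_i')|$. If this distance is $r$, then $2^{-r}A(\lambda)\preceq A(\lambda')\preceq2^rA(\lambda)$, and so $\mathrm{dist}(T(\lambda),T(\lambda'))\le r/2$. We start from the all-ones vector $\lambda^{(0)}$. Using approximate leverage scores, we compute $\lambda^{(j+1)}\ge\theta$ at distance at most $1/2$ from $T(\lambda^{(j)})$. Put $r_j=\mathrm{dist}(\lambda^{(j)},T(\lambda^{(j)}))$. Then $r_0\le L$, because $T(\lambda^{(0)})\in[\theta,1]^I$, and
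\[ r_{j+1}\le\tfrac12+\tfrac12\left(r_j+\tfrac12\right). \]
After $O(\log L)$ iterations we thus have a vector $\lambda\ge\theta$ with $\lambda/4\le T(\lambda)\le4\lambda$.

If $\lambda_i>4\theta$, then $T(\lambda)_i>\theta$, and therefore $x_iA(\lambda)^\dagger x_i^T/\lambda_i\ge\lambda_i/16$. It follows that $\sum_{i:\lambda_i>4\theta}\lambda_i\le16d$. Set $c_i=\lceil\lambda_i/(64\theta)\rceil$. At most $16d/(64\theta)=\nu/4$ of these integers exceed one, and their sum is at most $\nu+\nu/4$. This proves (a).

For (b) note that $\lambda_i/(64\theta)\le c_i\le\lambda_i/\theta$. Hence $\tilde X^T\tilde X=\sum_ix_i^Tx_i/c_i\succeq\theta A(\lambda)$, and the two matrices have the same range. The leverage score of a copy of $x_i/c_i$ is therefore at most
\[ \frac{x_iA(\lambda)^\dagger x_i^T}{\theta c_i^2}\le\frac{16\lambda_i^2}{\theta c_i^2}\le2^{16}\theta. \qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cover}]
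(a) Let $u=(x_i\beta)_{i\in I}$, where $I$ is the class. Each entry of $u$ occurs $a$ times in $(X\beta)^w$, so for $m\in[\nu]$
\begin{equation}\label{eq:class}
\topn um\le\frac1a\topn{(X\beta)^w}{am}\le\frac m{\varphi(am)} .
\end{equation}
Any $m$ entries of $\tilde X\beta$ come from at most $m$ rows, and the copies of row $i$ contribute at most $|u_i|$ in total. Hence $\topn{\tilde X\beta}m\le\topn um$.

(b) Let $z\in K$ with $\|z\|_\infty\le\delta$. For $m\le\nu$, the square of its $m$th largest absolute entry is at most $\min\{\delta,1/\varphi(am)\}^2\le q(\delta)/m$. There are at most $\nu$ further entries, each with square at most $q(\delta)/\nu$. Consequently
\begin{equation}\label{eq:l2}
\|z\|_2^2\le2Lq(\delta).
\end{equation}
The bound on the leverage scores means that $\|z\|_\infty^2\le\alpha\|z\|_2^2$ on $V$. Taking $z\in K$ with $\|z\|_\infty=\Delta$ gives $\Delta^2\le2L\alpha q(\Delta)$. The claim follows because $q(\delta)/\delta^2$ is non-increasing.

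(c) Each of the at most $2n$ coordinates of a standard Gaussian vector $G$ in $V$ has variance at most $\alpha$. Thus $(\E\|G\|_\infty)^2\le C\alpha L$. Let $\mathcal N(\delta)$ be the smallest size of a $\delta$-net that is contained in $K$. If $z,z_0\in K$ and $\|z-z_0\|_\infty\le2\delta$, then $(z-z_0)/2\in K$, and \eqref{eq:l2} gives $\|z-z_0\|_2^2\le8Lq(\delta)$. For each point $z_0$ of a $2\delta$-net, we cover the set of these $z$ by balls of radius $\delta/2$ using the dual Sudakov inequality. We then move the centers into $K$, which doubles the radius. This shows
\[ \ln\mathcal N(\delta)\le\ln\mathcal N(2\delta)+CL^2\alpha q(\delta)/\delta^2 . \]
Since $\mathcal N(1)=1$, the recursion ends after $O(L)$ doublings, and its first term is the largest.
\end{proof}

\section{ANALYSIS OF A HALVING STEP}
\begin{proof}[Proof of Lemma \ref{lem:step}]
Let $a$ be the weight of the class and $J$ the set of paired rows. For $g\in\R^J$ define
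\[ Z(g)=\sum_{\text{pairs }\{i,i'\}}\sigma_{ii'}(g_i-g_{i'}), \]
where the independent signs $\sigma_{ii'}$ indicate whether $i$ or $i'$ is kept. Then $\sum_{i\in J}(w_i'-w_i)g_i=aZ(g)$.

We have $n\ge\nu>D\ge\eta^{-2}$. For $k\in[n]$ let $\delta_k$ be the largest power of two that is at most $\eta/(8\varphi(k))$. Thus $\delta_k>\eta/(16\varphi(k))\ge1/(16n^2)$, and there are $O(L)$ powers of two between $\delta_n$ and $1$. Set
\[ E(\delta)=C_1L^3\alpha q(\delta)/\delta^2 \]
for a sufficiently large absolute constant $C_1$. The constant $C_2$ is chosen large in terms of $C_1$. By Lemma~\ref{lem:cover}(b),
\begin{equation}\label{eq:Elarge}
E(\delta)\ge C_1L^2/2\qquad\text{for }0<\delta\le\Delta .
\end{equation}

By homogeneity it suffices to consider $\beta$ with $\|(X\beta)^w\|_\varphi=1$, since both vectors in \eqref{eq:step} vanish if this norm is zero. For such a $\beta$ and a threshold $\tau\ge0$ we write
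\[ h_i=(|x_i\beta|-\tau)_+ . \]

\medskip\noindent\emph{Step 1: approximating the one-sided losses.}
For each power of two $\delta\ge\delta_n$ we define $h^\delta\in\R^J$. If $\delta\ge\Delta$ or $\tau\ge\Delta$, we set $h^\delta=0$. Otherwise, let $z$ be a point of the $\delta$-net of Lemma~\ref{lem:cover}(c) with $\|z-\tilde X\beta\|_\infty\le\delta$, and set
\[ h_i^\delta=\big(|z_i|-\delta\lceil\tau/\delta\rceil-2\delta\big)_+ ,\qquad i\in J. \]
This makes sense because the rows in $J$ appear unchanged in $\tilde X$. In particular $|x_i\beta|\le\Delta$ on $J$. In all cases we therefore have
\begin{equation}\label{eq:sandwich}
(h_i-4\delta)_+\le h_i^\delta\le(h_i-\delta)_+ ,\qquad i\in J.
\end{equation}
The increment $g=h^\delta-h^{2\delta}$ satisfies $\|g\|_\infty\le8\delta$, and its support $B$ is contained in $\{i\in J:h_i>\delta\}$.

Let $\delta_n\le\delta<\Delta$. An increment at scale $\delta$ is determined by two net points and two rounded thresholds. Each rounded threshold takes at most $16n^2+2$ values. By Lemma~\ref{lem:cover}(c) and \eqref{eq:Elarge}, there are at most $e^{E(\delta)}$ possible increments, and this collection does not depend on the signs.

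Hoeffding's inequality gives $\Pr[|Z(g)|>t]\le2\exp(-t^2/(4\|g\|_2^2))$. We apply it to each increment and to the indicator vector $\mathbf 1_B$ of its support. By a union bound and \eqref{eq:Elarge}, with probability at least $1-n^{-5}$ all increments at all these scales satisfy
\begin{equation}\label{eq:event}
|Z(g)|\le24\,\delta\sqrt{|B|E(\delta)},\qquad |Z(\mathbf 1_B)|\le3\sqrt{|B|E(\delta)} .
\end{equation}
We assume this from now on.

\medskip\noindent\emph{Step 2: bounding $q$.}
Let $k\ge a$ and $s=k/a\ge1$. We claim that
\begin{equation}\label{eq:star}
\frac m{\varphi(am)^2}\le\frac{\nu s}{D\varphi(k)^2}\qquad\text{for all integers }s<m\le\nu .
\end{equation}
If $(k,am)$ is $D$-admissible, this is a rearrangement of $D\frac{am}k\frac{\varphi(k)^2}{\varphi(am)^2}\le\Gamma_\ell(D)<\nu$. Otherwise $\varphi(am)^2>D\varphi(k)^2$, and \eqref{eq:star} follows from $m\le\nu\le\nu s$.

For $m\le s$, the term $m\cdot\min\{\delta,1/\varphi(am)\}^2$ is at most $s\delta^2$. By Lemma~\ref{lem:prop}(a) it is also at most $\delta m/\varphi(am)\le\delta s/\varphi(k)$. Together with \eqref{eq:star} we obtain
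\begin{equation}\label{eq:q}
q(\delta)\le\max\left\{\min\Big\{s\delta^2,\ \frac{\delta s}{\varphi(k)}\Big\},\ \frac{\nu s}{D\varphi(k)^2}\right\}.
\end{equation}
Recall that $\alpha=2^{16}d/\nu$ and $\nu>D$. For $\delta\ge\delta_k$, \eqref{eq:q} yields
\begin{equation}\label{eq:Esmall}
E(\delta)\le2^{24}C_1\frac{L^3d}{D\eta^2}\,s\le\frac s{36}.
\end{equation}
For $k=a$, the bounds \eqref{eq:Elarge} and \eqref{eq:Esmall} force $\delta_a>\Delta$. Since $\delta_k$ is non-increasing in $k$, we conclude that
\begin{equation}\label{eq:smallk}
h^{\delta_k}=0\qquad\text{for all }k\le a .
\end{equation}

\medskip\noindent\emph{Step 3: summing over the scales.}
Fix $k\in[n]$ and let $(v,v')$ be either $(w,w')$ or $(w',w)$. From now on, $\tau$ is the $k$th largest absolute entry of $(X\beta)^{v}$. Thus $\sum_{i:h_i>0}v_i\le k$. We claim that
\begin{equation}\label{eq:chain}
a\,|Z(h^{\delta_k})|\le\frac{\eta k}{2\varphi(k)} .
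\end{equation}
By \eqref{eq:smallk} we may assume $k>a$. Consider a non-zero increment $g=h^\delta-h^{2\delta}$ with $\delta_k\le\delta<\Delta$, and let $B$ be its support.

We first show $|B|\le2s$. If $v=w$, then $|B|\le s$. If $v=w'$, then $|B|+Z(\mathbf 1_B)\le s$. Suppose that $|B|>2s$ in this case. Then \eqref{eq:event} and \eqref{eq:Esmall} give $|Z(\mathbf 1_B)|\le|B|/2$, and hence $|B|\le2s$, a contradiction.

Next, $|x_i\beta|>\delta$ for all $i\in B$, so \eqref{eq:class} gives
\[ \delta|B|\le\frac{|B|}{\varphi(a|B|)}\le\frac{2s}{\varphi(k)} . \]
The last inequality uses the monotonicity of $j/\varphi(j)$ if $a|B|\le k$. Otherwise it uses the monotonicity of $\varphi$ and $|B|\le2s$. Combining the bounds on $|B|$ and $\delta|B|$ with \eqref{eq:q} and $\nu>D$, we get
\[ |B|\,q(\delta)\le\frac{2\nu s^2}{D\varphi(k)^2}. \]
By \eqref{eq:event},
\[ |Z(g)|\le24\sqrt{C_1L^3\alpha\,|B|\,q(\delta)}\le C\sqrt{\frac{C_1L^3d}{D}}\cdot\frac s{\varphi(k)} . \]
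The vector $h^{\delta_k}$ is the sum of $O(L)$ increments. Since $as=k$ and $D\ge C_2dL^5/\eta^2$, the claim \eqref{eq:chain} follows.

\medskip\noindent\emph{Step 4: comparing the top-$k$ norms.}
We apply Lemma~\ref{lem:prop}(b) to $(X\beta)^{v'}$ with threshold $\tau+4\delta_k$. Using \eqref{eq:sandwich} twice, and the fact that $v$ and $v'$ agree outside $J$, we obtain
\begin{align*}
\topn{(X\beta)^{v'}}k
&\le k(\tau+4\delta_k)+\sum_{i\notin J}v_i'h_i+\sum_{i\in J}v_i'h_i^{\delta_k}\\
&\le k\tau+\sum_{i=1}^nv_ih_i+4k\delta_k+a\,|Z(h^{\delta_k})|\\
&\le\topn{(X\beta)^{v}}k+\frac{\eta k}{\varphi(k)} .
\end{align*}
The last line uses the equality case of Lemma~\ref{lem:prop}(b), the definition of $\delta_k$, and \eqref{eq:chain}. The two choices of $(v,v')$ together prove \eqref{eq:step}.
\end{proof}

\section{LOWER BOUNDS}\label{app:lower}
Call two matrices $X,X'$ \emph{$\eps$-separated} if there is a $\beta$ with $(1-\eps)\ell(X\beta)>(1+\eps)\ell(X'\beta)$, or the same holds with their roles exchanged.

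\begin{lem}\label{lem:count}
Suppose that there are $2^{\Omega(M)}$ pairwise $\eps$-separated matrices in $\R^{n\times d}$ whose non-zero rows all belong to one set of at most $2n$ vectors. Then $\eps$-summaries need $\Omega(M)$ bits, and for one of these matrices every $\eps$-coreset has size $\Omega(M/L)$.
\end{lem}
\begin{proof}
By averaging, we can fix the randomness of the summary so that it is correct on two thirds of the matrices. These matrices have distinct memory states. A coreset of size at most $N$ is described by at most $N$ vectors from the given set, with multiplicities in $[n]$. There are at most $(2n^2+1)^N$ such descriptions, and separated matrices cannot share one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $D=d/(10^3L^2)\ge1$. Let $(k,m)$ be a pair that attains $\Gamma_\ell(D)$, and set $H=\varphi(m)/\varphi(k)\ge1$. If $m<32k$, then $\Gamma_\ell(D)\le32D\le d$. In that case we apply Lemma~\ref{lem:count} to the $2^d$ diagonal $0/1$-matrices. So assume $m\ge32k$, and define
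\[ R=\lfloor D/H^2\rfloor,\quad b=\min\{R,\lfloor n/m\rfloor\},\quad t=\min\{k,\lfloor R/b\rfloor\},\quad \rho=\lceil k/t\rceil,\quad m'=\lfloor m/\rho\rfloor,\quad d'=\lfloor d/b\rfloor . \]
All these integers are positive. We have $bt\le R$, $d'\ge d/(2b)$ and $m'\ge mt/(4k)\ge8t$.

Put $M=bm'$. If $t=\lfloor R/b\rfloor$, then $bt\ge R/2\ge D/(4H^2)$, and so $M\ge\Gamma_\ell(D)/16$. Otherwise $t=k$ and $b<R$. Then $b=\lfloor n/m\rfloor$, and so $M\ge n/8$. In both cases $M=\Omega(\Gamma)$.

By Hoeffding's inequality and a union bound, there are $\xi_1,\dots,\xi_{m'}\in\{-1,1\}^{d'}$ with $|\langle\xi_i,\xi_j\rangle|\le\sqrt{6d'\ln n}$ for all $i\ne j$. We reserve $b$ disjoint blocks of $d'$ columns. For $U\subseteq[b]\times[m']$, let $X_U$ contain, for each $(r,i)\in U$, exactly $\rho$ copies of the row that equals $\xi_i$ on block $r$ and is zero elsewhere. This uses at most $bm\le n$ rows, and the remaining rows are zero. By the Gilbert--Varshamov bound, there are $2^{\Omega(M)}$ sets $U$ whose pairwise symmetric differences have size at least $M/4$.

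Let $U\ne U'$ be two of these sets. They differ in at least $m'/4\ge2t$ positions of some block $r$. Exchanging $U$ and $U'$ if necessary, there is $T\subseteq[m']$ with $|T|=t$ and $\{r\}\times T\subseteq U\setminus U'$. Let $\beta$ equal $\frac1{d'}\sum_{j\in T}\sigma_j\xi_j$ on block $r$ and zero elsewhere, where the $\sigma_j$ are random signs. By Hoeffding's inequality, with probability at least $1/2$ we have for all $i\in[m']$
\[ \Big|\frac1{d'}\sum_{j\in T\setminus\{i\}}\sigma_j\langle\xi_i,\xi_j\rangle\Big|\le\delta:=\sqrt{\frac{12\,t\ln(n)\ln(4n)}{d'}} . \]
We fix such signs. Note that
\[ \delta^2\le\frac{48\,btL^2}d\le\frac{48DL^2}{H^2d}<\frac1{16H^2}. \]
The vector $X_U\beta$ has at least $t\rho\ge k$ entries of absolute value at least $1-\delta\ge3/4$. The vector $X_{U'}\beta$ has at most $m'\rho\le m$ non-zero entries, each of absolute value at most $\delta$. Hence
\[ \ell(X_U\beta)\ge\tfrac34\varphi(k),\qquad \ell(X_{U'}\beta)\le\delta\varphi(m)<\tfrac14\varphi(k). \]
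The two matrices are $\frac13$-separated, and Lemma~\ref{lem:count} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
If \eqref{eq:growth} holds, then $\Gamma_\ell(D)\le M^pD^{p/2}$, and Theorem~\ref{thm:main} gives the claimed size. Conversely, suppose that coresets of the claimed size exist. Let $k\le m\le n$, $H=\varphi(m)/\varphi(k)$ and $d=\lceil10^3H^2L^2\rceil$. If $d>n$, then $m/k\le d=(HL)^{O(1)}$. Otherwise $(k,m)$ is admissible in Theorem~\ref{thm:lower}, which gives $m/k\le CL\cdot(dL)^{O(1)}=(HL)^{O(1)}$. In both cases \eqref{eq:growth} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:lorentz}]
In this proof all constants may depend on $p$. Write $\ell=\ell_{p,1}$. Its $i$th coefficient is at most $i^{1/p-1}$, and these numbers are square summable because $p>2$. Hence $\ell$ is $C$-Lipschitz with respect to the Euclidean norm.

Let $M=\min\{n,\lfloor(cd/(\eps^2L))^{p/2}\rfloor\}$ for a small constant $c>0$. We take $C_p$ large in terms of $c$. Draw independent standard Gaussian vectors $\xi_i^0,\xi_i^1\in\R^d$ for $i\in[M]$. For $z\in\{0,1\}^M$, let $X_z$ have the rows $\xi_i^{z_i}$, followed by zero rows. Set $\beta_j=\xi_j^0/\|\xi_j^0\|_2$.

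Fix $z$ and $j$. The first $M$ entries of $X_z\beta_j$, without the $j$th one, form a standard Gaussian vector $G\in\R^{M-1}$. Its mean norm $\mu=\E\,\ell(G)$ does not depend on $z$ or $j$, and $\mu\le C\sqrt L\,M^{1/p}$. By Gaussian concentration, with probability at least $1-1/(2n)$ we have
\[ |\ell(G)-\mu|\le C\sqrt L,\qquad \|G\|_\infty\le C\sqrt L,\qquad |\langle\xi_j^1,\beta_j\rangle|\le C\sqrt L,\qquad \|\xi_j^0\|_2\ge\sqrt d/2 . \]
Suppose that these bounds hold. If $z_j=1$, then $\ell(X_z\beta_j)\le\mu+C\sqrt L$. If $z_j=0$, then the $j$th entry equals $\|\xi_j^0\|_2$ and is the largest one. The first coefficient of $\ell$ is one, so
\[ \ell(X_z\beta_j)\ge\ell(G)+\|\xi_j^0\|_2-\|G\|_\infty\ge\mu+\sqrt d/2-C\sqrt L . \]

By a union bound over $j$ and by averaging, there is a choice of the vectors $\xi_i^0,\xi_i^1$ for which at least half of all $z$ satisfy these estimates for every $j$. Any two such strings differ in some position $j$. Their values at $\beta_j$ differ by at least $\sqrt d/4$, and the smaller value is at most $C\sqrt L\,M^{1/p}\le C\sqrt{cd}/\eps$. For small $c$ the difference exceeds $3\eps$ times the smaller value. As $\eps\le1/3$, the two matrices are $\eps$-separated, and Lemma~\ref{lem:count} applies.
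\end{proof}

\section{PSEUDO CODE}
\begin{algorithm}[ht!]
\caption{Universal coreset for symmetric norms.}\label{alg:main}
\begin{algorithmic}[1]
\Statex \textbf{Input:} data $X\in\R^{n\times d}$, budget $N$.
\Statex \textbf{Output:} weight vector $w$ with at most $NL$ non-zero entries.
\State Set $w_i=1$ for all $i\in[n]$;
\For{$a=1,2,4,\dots,2^{\lfloor\log_2n\rfloor}$}
  \While{$I=\{i:w_i=a\}$ has more than $N$ elements}
    \State Compute the integers $c_i$, $i\in I$, of Lemma~\ref{lem:flat}; \Comment{Lewis weights with a uniform floor}
    \State Group $\{i\in I:c_i=1\}$ into pairs, leaving at most one row; \Comment{light rows}
    \For{each pair}
      \State Pick one of its rows by an independent fair coin;
      \State Set the weight of that row to $2a$ and the weight of the other row to $0$;
    \EndFor
  \EndWhile
\EndFor
\State \textbf{return} $w$;
\end{algorithmic}
\end{algorithm}

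\end{document}
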